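\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hw}{\mathcal{H}}

\begin{document}
\title{A Short Proof of an Achievable Rate for\\ Channels with Deletions and Insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Venkataramanan, Tatikonda and Ramchandran gave a computable lower bound on the capacity of a binary channel with deletions, duplications and complementary insertions. This paper gives a short proof of their bound for all values of the channel parameters.

We send a fixed number of runs and regard the output as a concatenation of words, one for each run. Both penalty terms in the bound then follow from one chain-rule inequality for concatenations, and the cost of locating the word boundaries follows from Gibbs' inequality and a count of expectations. No ergodic theory or uniform integrability is needed. The proof also enlarges the deletion penalty term by an explicit factor.
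\end{abstract}

\section{Introduction}

The InDel channel with parameters $(d,i,\alpha)$, where $d,i\ge0$, $d+i<1$ and $0\le\alpha\le1$, independently replaces each input bit $x$ by
\begin{itemize}
\item the empty word (a \emph{deletion}), with probability $d$,
\item $xx$ (a \emph{duplication}), with probability $i\alpha$,
\item $x$ followed by $1-x$ (a \emph{complementary insertion}), with probability $i(1-\alpha)$,
\item $x$ itself, with the remaining probability.
\end{itemize}
The receiver sees only the concatenation of these words.

The main theorem of Venkataramanan, Tatikonda and Ramchandran \cite[Theorem 4]{VTR} bounds the capacity from below using a first-order Markov input. The bound has two parts. The first is a rate achieved by a decoder that must also align the output with the input runs. The second consists of two positive \emph{penalty terms}, $\Gamma$ and $\Phi$, which recover some of the rate that such a decoder wastes.

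The proof in \cite{VTR} fixes the input length and studies the limit of each entropy separately. It uses uniform integrability, almost sure limit theorems with random indices, and convergence of Markov chains to stationarity. It expands the penalty terms over output runs and evaluates them by conditioning on the number of runs, which makes the run-lengths dependent.

Our proof avoids all of these steps, as follows.
\begin{enumerate}
\item The input has a fixed number of \emph{runs}. Its run-lengths are then exactly independent, and the averages over the output are given exactly by Wald's identity. Every term is bounded to within $O(1)$, and a single limit is taken at the end.
\item One inequality (Lemma \ref{lem:cat}) gives both penalty terms. It is applied to the runs that \emph{enter} each stage of the channel, with windows of two runs for insertions and three for deletions. The windows may overlap, so no disjoint patterns have to be selected or counted.
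\item One use of Gibbs' inequality bounds the cost of locating both the inserted and the deleted runs.
\end{enumerate}
The result is Theorem \ref{thm:main}. It is \cite[Theorem 4]{VTR} with $\Phi$ multiplied by a factor that exceeds one whenever $d>0$. Theorems 2 and 3 of \cite{VTR} follow as special cases, and the Appendix obtains Theorem 1 of \cite{VTR} with the same tools. Beyond textbook properties of entropy \cite{CT}, we use only Dobrushin's coding theorem, which is also the starting point of \cite{VTR}.

\subsection{Related Work}

\emph{Run-based bounds}: Drinea and Mitzenmacher \cite{DM} analyzed a decoder that matches output runs to groups of input runs. Kirsch and Drinea \cite{KD} wrote the information rate as the rate of that decoder plus a residual conditional entropy. Run alignments also serve as auxiliary variables in \cite{KM}. From \cite{VTR} we take the decomposition of the mutual information, the view of the channel as a cascade, the sequences $T$ and $S$ in Lemma \ref{lem:cost}, and the two ambiguous patterns that define $\Gamma$ and $\Phi$. Our contribution is the way the terms are bounded. See \cite{CR} for a survey.

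\emph{Other related work}: For the pure deletion channel, larger numerical values than those of \cite{VTR} have since been obtained by computer-assisted methods \cite{RC,Pap}. These results do not cover complementary insertions. Papailiopoulos \cite{Pap} bounds the residual alignment entropy through finite windows. For inputs with independent runs he credits that method to a 2026 preprint of Chen, which we know only from his account. Lemma \ref{lem:cat} rests on the same principle of revealing what lies outside a window, as does the classical lower bound on the entropy rate of a hidden Markov process \cite[Section 4.5]{CT}.

Section \ref{sec:prelim} sets up the model and three short lemmas, and Section \ref{sec:parse} decomposes the mutual information. Sections \ref{sec:ins} and \ref{sec:del} bound the two penalty terms. Section \ref{sec:indel} proves the theorem, and Section \ref{sec:disc} comments on the proof.

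\section{Preliminaries}\label{sec:prelim}

\emph{Notation}: We write $\bar x=1-x$, take logarithms to base $2$, and let $h$ be the binary entropy function. For non-negative weights $w_k$ with sum $\sigma$, put
\[
\Hw(w_1,w_2,\ldots)=\sum_k w_k\log\frac{\sigma}{w_k},
\qquad\text{so that}\qquad \Hw(x,y)=(x+y)\,h\Big(\frac{x}{x+y}\Big).
\]
Terms of weight zero are zero throughout. For words, $F_1F_2$ is the concatenation, $(F_1,F_2)$ is the pair, and $|F_1|$ is the length.

\begin{fact}[Dobrushin \cite{Dob}]\label{fact:dob}
Let $kC_k$ be the largest mutual information between a $k$-bit input of the InDel channel and its output. Then $C_k$ converges to the capacity $C(d,i,\alpha)$.
\end{fact}
Dobrushin's theorem applies because each bit independently produces a word of length at most two and of positive mean length.

Fix $\gamma\in(0,1)$ and set
\[
i'=\frac{i}{\bar d},\quad a=i'\alpha,\quad b=i'\bar\alpha,\quad
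\theta=\frac{\bar\gamma d}{1-\gamma d},\quad
\beta=\frac{\bar\gamma\bar d}{(1-\gamma d)^2},\quad
q=\frac{\gamma+d-2\gamma d}{1+d-2\gamma d}.
\]
Take an infinite binary sequence that starts with $0$ and in which each bit independently repeats its predecessor with probability $\gamma$. Its runs (maximal constant blocks) have i.i.d.\ lengths $L_1,L_2,\ldots$ with $P(L_1=r)=\bar\gamma\gamma^{r-1}$. The channel input $X$ consists of the first $m\ge3$ runs. Writing $n=\E|X|=m/\bar\gamma$, we have
\begin{equation}\label{eq:HX}
H(X)=mH(L_1)=nh(\gamma).
\end{equation}

We pass the whole infinite sequence through the channel in two stages. First, each bit is deleted with probability $d$, which leaves the \emph{survivors} $Z_1,Z_2,\ldots$. A run disappears with probability $\E\,d^{L_1}=\theta$. Second, each survivor $Z_t$ receives an independent \emph{mark} $\Lambda_t$: duplication with probability $a$, complementary insertion with probability $b$, and no insertion with probability $1-i'$. This produces $Y_1,Y_2,\ldots$. Since $\bar da=i\alpha$ and $\bar db=i\bar\alpha$, the two stages together form the InDel channel.

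The parts that come from $X$ are denoted by $Z=Z_1\cdots Z_N$, $\Lambda=(\Lambda_1,\ldots,\Lambda_N)$ and $Y=Y_1\cdots Y_M$. Their entropies are finite, because the channel can act on $X$ in at most $4^{|X|}$ ways. The symbol $O(1)$ stands for a quantity bounded in $m$.

\subsection{Technical Lemmas}

\begin{lem}\label{lem:cap}
$C(d,i,\alpha)\ge\limsup_{m\to\infty}I(X;Y)/n$.
\end{lem}
\begin{IEEEproof}
A positive integer variable of mean $n$ has entropy at most $\log(en)$. Since $|X|\ge m$,
\[
I(X;Y)\le H(|X|)+I\big(X;Y\,\big|\,|X|\big)\le\log(en)+n\sup_{k\ge m}C_k .
\]
Divide by $n$ and use Fact \ref{fact:dob}.
\end{IEEEproof}

\begin{lem}\label{lem:cat}
Let $F_1,\ldots,F_R$ be independent random words, each with finitely many values, and fix integers $r_j$ with $j\le r_j\le R$. Then
\[
H(F_1,\ldots,F_R\mid F_1\cdots F_R)=\sum_{j=1}^R H(F_j\mid F_j\cdots F_R)\ \ge\ \sum_{j=1}^R H(F_j\mid F_j\cdots F_{r_j}).
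\]
\end{lem}
\begin{IEEEproof}
Apply the chain rule. Given $F_1,\ldots,F_{j-1}$, knowing the whole concatenation is the same as knowing $F_j\cdots F_R$, and the earlier words can then be dropped by independence. For the inequality, condition also on $F_{r_j+1},\ldots,F_R$ and drop these words in the same way.
\end{IEEEproof}

Let $G_t$ be the number of input run boundaries between the survivors $Z_t$ and $Z_{t+1}$. Thus $Z_{t+1}=Z_t$ exactly when $G_t$ is even.

\begin{lem}\label{lem:wald}
The $G_t$ are i.i.d.\ and independent of the marks. They are even with probability $q$, and their law is
\[
p_0=\gamma\bar\theta,\qquad p_{k+1}=\beta\theta^k\quad(k\ge0).
\]
If $f_t=f(G_t,\Lambda_t,G_{t+1},\Lambda_{t+1},\ldots)$ for a measurable $f\ge0$, then $\E\sum_{t=1}^N f_t=n\bar d\;\E f_1$.
\end{lem}
\begin{IEEEproof}
After each survivor, the repetitions of the source and the deletions start afresh, so the $G_t$ are i.i.d. The current run contains another survivor with probability $\sum_{s\ge0}(\gamma d)^s\gamma\bar d=\gamma\bar\theta$. Otherwise, exactly $k$ further runs disappear with probability $\theta^k\bar\theta$, and $(1-\gamma\bar\theta)\bar\theta=\beta$. Hence $G_t$ is odd with probability $\beta/(1-\theta^2)=\bar q$.

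The last claim is Wald's identity. The event $\{N\ge t\}$ says that $Z_t$ lies in one of the first $m$ runs. It depends only on the source and the deletions up to $Z_t$, so it is independent of $f_t$. Sum over $t$ and use $\E N=n\bar d$.
\end{IEEEproof}

\section{Parsing the Output}\label{sec:parse}

We cut the output of each stage, and of the whole channel, at the boundaries of the runs that entered it:
\begin{itemize}
\item $U=(U_1,\ldots,U_m)$, where $U_j$ is the part of $Z$ that comes from the $j$th run of $X$,
\item $V=(V_1,V_2,\ldots)$, where $V_j$ is the part of $Y$ that comes from the $j$th run of $Z$,
\item $W=(W_1,\ldots,W_m)$, where $W_j$ is the part of $Y$ that comes from the $j$th run of $X$.
\end{itemize}
For example, let $X=00100011$, delete bits $2,3,4$, and make a complementary insertion after bit $6$. Then $U=(0,\emptyset,00,11)$, $V=(0001,11)$ and $W=(0,\emptyset,001,11)$.

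Since $W$ determines $Y$, expanding $H(X,W\mid Y)$ in both orders gives
\begin{equation}\label{eq:decomp}
I(X;Y)=H(X)-H(X\mid W)-H(W\mid Y)+\underbrace{H(W\mid X,Y)}_{\text{penalty term}} .
\end{equation}
The penalty term splits between the two stages.

\begin{lem}\label{lem:split}
$H(W\mid X,Y)\ge H(V\mid Z,Y)+H(U\mid X,Z)$.
\end{lem}
\begin{IEEEproof}
We get $V$ from $W$ by dropping the empty words and merging neighbors that begin with the same bit. We get $U$ from $(W,\Lambda)$ by erasing the inserted bits. Also, $(Z,\Lambda)$ determines $(Y,V)$. Therefore
\[
H(W\mid X,Y)=H(V\mid X,Y)+H(W\mid X,Y,V)\ge H(V\mid X,Z,Y)+H(U\mid X,Z,\Lambda).
\]
Given $Z$, the marks $\Lambda$ are independent of $(X,U)$. So $X$ can be dropped from the first term on the right, and $\Lambda$ from the second.
\end{IEEEproof}

\section{Insertion Channel}\label{sec:ins}

A complementary insertion just before a run has the same effect as a duplication inside it. The resulting uncertainty is measured by
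\begin{equation}\label{eq:Gamma}
\Gamma=\bar q^{\,2}\sum_{k\ge1}q^{k-1}g_k,\qquad
g_k=\sum_{l=1}^k(1-i')^{k-l+1}\,\Hw\left(\binom kl a^l,\ \binom k{l-1}a^{l-1}b\right).
\end{equation}
The two arguments of $\Hw$ are in the ratio $\alpha(k-l+1):\bar\alpha l$, so this is the quantity $\Gamma(i',\alpha,q)$ of \cite{VTR}.

\begin{lem}\label{lem:ins}
$H(V\mid Z,Y)\ge n\bar d\,\Gamma-1$.
\end{lem}
\begin{IEEEproof}
Fix the value of $Z$, which makes the words $V_j$ independent. Suppose that run $j+1$ of $Z$ consists of $k$ copies of $c$. Consider these $k$ bits and the bit just before them, and let $\mathcal E$ be the event that all insertions made at these $k+1$ bits equal $c$. Reveal whether $\mathcal E$ occurs, and reveal the marks of the other bits of run $j$.

On $\mathcal E$, the concatenation $V_jV_{j+1}$ tells us only the number $l$ of insertions at the $k+1$ bits. The word $V_j$ tells us whether the first of these bits had an insertion. The probabilities that $\mathcal E$ occurs with $l$ insertions, without and with one at the first bit, are
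\[
\binom kl a^l(1-i')^{k-l+1}\qquad\text{and}\qquad\binom k{l-1}a^{l-1}b\,(1-i')^{k-l+1}.
\]
Hence $H(V_j\mid V_jV_{j+1})\ge g_k$. Also $g_k\le1$, since these events are disjoint and $h\le1$. By Lemma \ref{lem:cat}, $H(V\mid Z,Y)$ is at least the expected sum of $g_{\text{length}}$ over the runs of $Z$ other than the first.

To compute this sum, put $f_t=g_k$ if a run of length $k$ of the infinite survivor sequence starts at $Z_{t+1}$, and $f_t=0$ if no run starts there. The first case has probability $\bar q\,q^{k-1}\bar q$, so $\E\sum_{t\le N}f_t=n\bar d\,\Gamma$ by Lemma \ref{lem:wald}. Every run counted here is a run of $Z$ other than the first, except possibly the one containing $Z_{N+1}$. That run contributes at most $1$.
\end{IEEEproof}

\section{Deletion Channel}\label{sec:del}

When a run disappears, its two neighbors merge and only their total length is seen. Let $K_j=|U_j|$ and $J=H(K_1\mid L_1,L_3,K_1+K_3)$, and define $\Phi=\bar d\bar q\,\theta J$. Given $L_1=z$, $L_3=r$ and $K_1+K_3=s$, the variable $K_1$ is hypergeometric. Thus
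\begin{equation}\label{eq:Phi}
\Phi=\frac{\bar d\,\bar q\,\bar\gamma^3d}{\gamma^2(1-\gamma d)}\sum_{z,r\ge1}\gamma^{z+r}\sum_{s=1}^{z+r}\binom{z+r}{s}\bar d^{\,s}d^{z+r-s}\,
H\left(\left\{\frac{\binom zl\binom r{s-l}}{\binom{z+r}s}\right\}_{l=0}^s\right),
\end{equation}
which is the quantity $\Phi(d,\gamma)$ of \cite{VTR}.

\begin{lem}\label{lem:del}
$H(U\mid X,Z)\ge(m-2)\theta J=n\,(1+2d\bar\gamma/\bar d)\,\Phi-O(1)$.
\end{lem}
\begin{IEEEproof}
Fix the value of $X$, which makes the words $U_j$ independent. For $j\le m-2$, the word $U_{j+1}$ is empty with probability $d^{L_{j+1}}$. In that case $U_jU_{j+1}U_{j+2}$ is a constant word and tells us only $K_j+K_{j+2}$. Revealing $U_{j+1}$ therefore gives
\[
H(U_j\mid U_jU_{j+1}U_{j+2})\ge d^{L_{j+1}}\,H(K_j\mid K_j+K_{j+2}).
\]
The run-lengths are i.i.d., so the right side has average $\theta J$ over $X$. Now apply Lemma \ref{lem:cat}. The equality in the statement follows from $m=n\bar\gamma$ and $\bar\gamma/(\bar d\bar q)=1+2d\bar\gamma/\bar d$.
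\end{IEEEproof}

\section{InDel Channel}\label{sec:indel}

It remains to bound the two subtracted terms in \eqref{eq:decomp}. Let $\tilde L$ be the length of $W_1$, and $\hat L$ its number of zeros. Given $L_1=r$, the variable $\tilde L$ is a sum of $r$ independent terms equal to $0,1,2$ with probabilities $d,\,1-d-i,\,i$. The same holds for $\hat L$ with $i\alpha$ in place of $i$. These are the variables $L^{\tilde Y'}$ and $L^{\hat Y'}$ of \cite{VTR}. Both are functions of $W_1$, so
\begin{equation}\label{eq:runs}
H(X\mid W)\le mH(L_1\mid W_1)\le n\bar\gamma\min\{H(L_1\mid\tilde L),\,H(L_1\mid\hat L)\}.
\end{equation}

For the other term, write $w=x+u\gamma\bar\theta+\bar u\beta$ and $\sigma=x+uq+\bar u\bar q$, and define
\begin{equation}\label{eq:A}
A(x,u)=w\log\frac\sigma w+\frac{\theta\beta u}{1-\theta^2}\log\frac{\sigma}{\beta u}+\frac{\theta^2\beta\bar u}{1-\theta^2}\log\frac{\sigma}{\beta\bar u}.
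\end{equation}
The constants $A_1,A_2$ of \cite{VTR} are $A_1=A(a,\bar b)$ and $A_2=A(0,b)$.

\begin{lem}\label{lem:cost}
$\displaystyle H(W\mid Y)\le n\bar d\Big[\Hw(b,\bar b\bar q)+A_1+A_2-\frac{\theta\beta}{(1-\theta)^2}\log\theta\Big]+O(1)$.
\end{lem}
\begin{IEEEproof}
Let $\rho_j$ be the index of the input run that produced $Y_j$, and let $T_j$ indicate that $Y_j$ is a complementary insertion. Note that $T_1=0$. For $j\ge2$ put $\Delta_j=\rho_j-\rho_{j-1}$ and
\begin{equation}\label{eq:SD}
S_j=\max\{\Delta_j-1,0\},\qquad D_j=(T_{j-1}+T_j+\Delta_j)\bmod 2 .
\end{equation}
Then $D_j=Y_{j-1}\oplus Y_j$ can be read from $Y$. Since $\Delta_j$ is determined by $S_j$ and its own parity, we can recover $W$ from $Y$, $\rho_1$ and $B=(T_j,S_j)_{j=2}^M$. The law of $\rho_1$ is geometric and does not depend on $m$. Hence $H(W\mid Y)\le H(B\mid Y)+O(1)$.

Call $(T_{j-1},T_j,\Delta_j)$ the \emph{step} at $j$. Going from $Z_t$ to $Z_{t+1}$ in the output takes
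\begin{itemize}
\item the single step $(0,0,G_t)$ if there is no insertion,
\item the steps $(0,0,0)$ and $(0,0,G_t)$ if there is a duplication,
\item the steps $(0,1,0)$ and $(1,0,G_t)$ if there is a complementary insertion.
\end{itemize}
By Lemma \ref{lem:wald}, the expected number of $j\in\{2,\ldots,M+1\}$ with step $\tau$ is $n\bar d\,\mu(\tau)$, where
\[
\mu(0,1,0)=b,\qquad\mu(1,0,k)=b\,p_k,\qquad\mu(0,0,k)=\bar b\,p_k+a\mathbf 1_{\{k=0\}}.
\]
Let $(T',T,\Delta)$ have law $\mu/(1+i')$, and define $S,D$ from it as in \eqref{eq:SD}. For each value of $Y$, the product
\[
Q(B\mid Y)=\prod_{j=2}^M P_{T|T',D}(T_j\mid T_{j-1},D_j)\,P_{S|T,D}(S_j\mid T_j,D_j)
\]
sums to at most one over $B$. (Probabilities conditioned on null events are set to zero.) Apply Gibbs' inequality, add the non-negative term with $j=M+1$, and group equal steps:
\[
H(B\mid Y)\le\E[-\log Q(B\mid Y)]\le n\bar d\,(1+i')\big[H(T\mid T',D)+H(S\mid T,D)\big].
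\]

Both entropies can be read from $\mu$. The variable $T$ is uncertain only when $(T',D)=(0,1)$, where its two values have weights $b$ and $\bar b\bar q$. So $(1+i')H(T\mid T',D)=\Hw(b,\bar b\bar q)$.

The variable $S$ is uncertain only when $T=0$. Take $(x,u)=(a,\bar b)$ if $D=0$, and $(x,u)=(0,b)$ if $D=1$. In both cases the weight of $S=k$ is
\[
w\quad(k=0),\qquad u\beta\theta^k\quad(k\text{ odd}),\qquad\bar u\beta\theta^k\quad(k\ge2\text{ even}),
\]
and these weights add up to $\sigma$. Apply $\Hw$ to each of the two lists. The factors $\theta^k$ inside the logarithms contribute $-\sum_k k\beta\theta^k\log\theta$ in total, and what remains is \eqref{eq:A}. So $(1+i')H(S\mid T,D)=A_1+A_2-\theta\beta(1-\theta)^{-2}\log\theta$.
\end{IEEEproof}

\begin{thm}\label{thm:main}
For every $\gamma\in(0,1)$, with $\Gamma$, $\Phi$, $A_1$, $A_2$ given by \eqref{eq:Gamma}, \eqref{eq:Phi} and \eqref{eq:A},
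\begin{align*}
C(d,i,\alpha)\ \ge\ &h(\gamma)-(\bar q\bar d+qi\bar\alpha)\,h\Big(\frac{i\bar\alpha}{\bar q\bar d+qi\bar\alpha}\Big)
-\bar d\Big(A_1+A_2-\frac{\theta\beta}{(1-\theta)^2}\log\theta\Big)\\
&-\bar\gamma\min\{H(L_1\mid\tilde L),\,H(L_1\mid\hat L)\}+\bar d\,\Gamma+\Big(1+\frac{2d\bar\gamma}{\bar d}\Big)\Phi .
\end{align*}
\end{thm}
\begin{IEEEproof}
Substitute \eqref{eq:HX}, \eqref{eq:runs} and Lemmas \ref{lem:split}--\ref{lem:cost} into \eqref{eq:decomp}, noting that $\bar db=i\bar\alpha$ and $\bar d(b+\bar b\bar q)=\bar q\bar d+qi\bar\alpha$. This shows that $I(X;Y)$ is at least $n$ times the right side, minus $O(1)$. Lemma \ref{lem:cap} finishes the proof.
\end{IEEEproof}

Since $\Phi\ge0$, we may replace its coefficient by $1$. Optimizing over $\gamma$ then gives exactly \cite[Theorem 4]{VTR}. For $d=0$ we have $q=\gamma$ and $\theta=A_1=A_2=\Phi=0$, which gives \cite[Theorem 2]{VTR}. For $i=0$ the second term and $\Gamma$ vanish, the third term is $-\bar dH(S\mid D)$, and $\tilde L=\hat L=K_1$, which gives \cite[Theorem 3]{VTR}.

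\section{Discussion}\label{sec:disc}

\emph{The larger penalty term}: The expansion in \cite{VTR} has one term for each run that leaves the deletion stage, and there are $\bar d\bar q$ of these per input bit. Lemma \ref{lem:cat} has one term for each run that enters it, and there are $\bar\gamma$ of those. The ratio of the two densities is the coefficient of $\Phi$ in Theorem \ref{thm:main}. We have not recomputed the numerical values in \cite{VTR}, and we claim no improvement on \cite{RC,Pap}.

\emph{Sharper bounds}: By \eqref{eq:runs}, the minimum in Theorem \ref{thm:main} may be replaced by $H(L_1\mid W_1)$. Longer windows in Lemma \ref{lem:cat} can only increase its right side, at the price of longer formulas.

\appendix[The Remaining Insertion Bound]

Theorem 1 of \cite{VTR} concerns $d=0$ and is not a special case of the InDel bound. It follows by parsing the output bit by bit instead of run by run. Here $a=i\alpha$ and $b=i\bar\alpha$. Put
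\[
\Pi=\bar\gamma^2\sum_{k\ge1}\gamma^{k-1}\pi_k,\qquad
\pi_k=\sum_{l=1}^k(1-i)^{k-l+1}\,\Hw\big(\underbrace{a^l,\ldots,a^l}_{\binom kl},\ \underbrace{a^{l-1}b,\ldots,a^{l-1}b}_{\binom k{l-1}}\big).
\]
After normalization the weights are $\alpha/\kappa$ and $\bar\alpha/\kappa$, where $\kappa=\binom kl\alpha+\binom k{l-1}\bar\alpha$. So this is the quantity $\Pi(i,\alpha,\gamma)$ of \cite{VTR}.

\begin{thm}
For every $\gamma\in(0,1)$,
\[
C(0,i,\alpha)\ge h(\gamma)-\Hw\big(a,(1-i)\gamma\big)-\Hw\big(b,(1-i)\bar\gamma\big)+\Pi .
\]
\end{thm}
\begin{IEEEproof}
Let $F_t$ be the word produced by the $t$th bit of $X$, and let $F$ be the list of these words. Since $F$ determines $X$ and $Y$,
\[
I(X;Y)=nh(\gamma)-H(F\mid Y)+H(F\mid X,Y).
\]

Given $Y$, the list $F$ is determined by the indicators $I_j$ that $Y_j$ is an inserted bit. If $I_{j-1}=1$ then $I_j=0$. By Lemma \ref{lem:wald}, the triples $(I_{j-1},I_j,D_j)=(0,1,0)$, $(0,0,0)$, $(0,1,1)$, $(0,0,1)$ with $2\le j\le M+1$ have expected counts $na$, $n(1-i)\gamma$, $nb$, $n(1-i)\bar\gamma$. Use Gibbs' inequality as in Lemma \ref{lem:cost}, now predicting $I_j$ from $(I_{j-1},D_j)$. This gives
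\[
H(F\mid Y)\le n\Hw\big(a,(1-i)\gamma\big)+n\Hw\big(b,(1-i)\bar\gamma\big).
\]

Next fix $X$. For each run other than the first, occupying positions $s+1,\ldots,s+k$ say, take $r_t=s+k$ for $s\le t<s+k$ in Lemma \ref{lem:cat}. By the equality in that lemma, these $k$ terms add up to $H(F_s,\ldots,F_{s+k}\mid F_s\cdots F_{s+k})$. Reveal whether the event $\mathcal E$ from the proof of Lemma \ref{lem:ins} occurs. On $\mathcal E$ the concatenation tells us only $l$, and the patterns with $l$ insertions have the probabilities listed in $\pi_k$. So this entropy is at least $\pi_k$. Averaging over $X$ gives $H(F\mid X,Y)\ge(m-1)\E\,\pi_{L_1}=n\Pi-O(1)$. Lemma \ref{lem:cap} finishes the proof.
\end{IEEEproof}

\end{document}
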